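\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\CI}{\mathcal C^\infty}
\newcommand{\CIc}{\mathcal C^\infty_{\mathrm c}}
\newcommand{\CIdot}{\dot{\mathcal C}^\infty}
\newcommand{\Hb}{H_{\mathrm b}}
\newcommand{\Diffb}{\mathrm{Diff}_{\mathrm b}}
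\newcommand{\phg}{{\mathrm{phg}}}
\newcommand{\acok}{\alpha_{\mathrm{coker}}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Sharp asymptotics via $PP^*$]{Sharp asymptotics for underdetermined-elliptic PDE via $PP^*$ with a moving weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Hintz's theorem on solutions of $Pu=f$ with sharp asymptotics, where $P$ is a totally characteristic differential operator with surjective principal symbol and $f$ is polyhomogeneous. By the Cauchy--Schwarz inequality, the $PP^*$ method with weight $\rho^a$ creates no superfluous terms of size close to $\rho^a$. We let $a$ increase to infinity in small steps and pass to the limit.

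  This yields the theorem, with the same index sets, apart from one limiting case: $f$ decays rapidly and is orthogonal to the entire tempered kernel of $P^*$. We show by an example that the original statement is false in that case, and we characterize the operators for which it is true.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{SI}

A differential operator $P$ whose principal symbol is surjective but not injective has a large kernel \cite{BEM76}. On a noncompact manifold, one can use this freedom to improve the behavior at infinity of solutions of $Pu=f$; this is important, for instance, for the constraint equations of general relativity \cite{CS06}. For a large class of such operators, Hintz \cite{Hin23} determined which terms suffice in the asymptotic expansion of $u$. We give a much shorter proof of his theorem. Here is a typical special case, taken from \cite[Theorems~1.1 and 4.3]{Hin23}.

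\begin{thm}[Divergence on symmetric 2-tensors]
\label{ThmI}
  Let $n\geq2$, and let $\rho>0$ be a smooth function on $\R^n$ equal to $|x|^{-1}$ for $|x|\geq1$. Write $\CI(\overline{\R^n})$ for the space of smooth functions on $\R^n$ which are smooth in $(\rho,\frac x{|x|})$ down to $\rho=0$. Let $g$ be a Riemannian metric with $g_{ij}-\delta_{ij}\in\rho\CI(\overline{\R^n})$, and let $\delta_g$ be its negative divergence on symmetric 2-tensors.
  \begin{enumerate}
  \item\label{ItISolv}{\rm (Solvability.)} For each Schwartz 1-form $\omega$, the equation $\delta_gh=\omega$ has a solution with
  \[
    h_{ij}\in\rho^{n-1}\CI(\overline{\R^n})+\rho^n(\log\rho)\CI(\overline{\R^n}).
  \]
  If $g$ is Euclidean, the logarithmic term can be omitted. If $\omega$ is orthogonal to all Killing 1-forms, then $h$ can be taken to be Schwartz.
  \item\label{ItIKer}{\rm (Kernel.)} For each $(z,k)\in\C\times\N_0$, the equation $\delta_gh=0$ has infinitely many linearly independent solutions with a full asymptotic expansion beginning with a nonzero term of the type $\rho^z(\log\rho)^k$.
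  \end{enumerate}
\end{thm}

The general result behind part~\eqref{ItISolv} is \cite[Theorem~3.7]{Hin23}. It concerns totally characteristic operators $P$ with surjective principal symbol on a compact manifold with boundary defining function $\rho$, and right hand sides $f$ with an expansion into terms $\rho^z(\log\rho)^k$. It lists the terms needed for $u$ by means of those of $f$, of the model operator of $P^*$ at $\rho=0$, and of a number $\acok$ which records to how much of $\ker P^*$ the section $f$ is orthogonal. Our Theorem~\ref{ThmAs} is this result, with the same hypotheses and the same index sets, for every finite value of $\acok$.

\begin{rmk}[The limiting case]
\label{RmkI}
  The statement in \cite{Hin23} also allows $\acok=+\infty$. It then says that a Schwartz section $f$ which is orthogonal to the tempered kernel of $P^*$ has a Schwartz preimage. \emph{This is false in general}, as Example~\ref{ExEnd} shows. In Proposition~\ref{PropEnd}, we prove it under a condition on $P$ which is both necessary and sufficient. The condition holds for elliptic operators and for the divergence operators of \cite[\S4.1]{Hin23}.
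\end{rmk}

The proof in \cite{Hin23} has three stages. A formal solution is built from nondegenerate pairings between the Jordan chains of the model operators of $P$ and $P^*$. The remaining error is made orthogonal to $\ker P^*$ using a boundary pairing and a second nondegeneracy lemma. Finally, this error is removed by means of a closed range theorem in Fr\'echet spaces. (The last stage is the assertion discussed in Remark~\ref{RmkI}.) We need none of these.

We return instead to the classical $PP^*$ method \cite{BE69} in its weighted form: one sets $u=\rho^{2a}P^*\rho^{-2a}v$ and solves an elliptic equation for $v$. As explained in \cite[\S1 and Remark~3.8]{Hin23}, for fixed $a\in\R$ this typically creates many unwanted terms. Our observation is that \emph{none of them has $\Re z$ close to $a$}. The only issue is the number of logarithms on the line $\Re z=a$, and this is controlled by the Cauchy--Schwarz inequality (Lemma~\ref{LemmaLog}). Thus an arbitrarily small change of a given solution makes its expansion correct in a short range of exponents (Proposition~\ref{PropStep}). We keep these terms, increase $a$, and apply the same step to the remainder. The changes are summable, and the limit is the desired solution.

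Several ingredients come from earlier work. The weighted operators appear in \cite[Corollary~2.6]{Hin23}, where $a$ has to avoid a discrete set of critical weights; for us it is essential to let $a$ be critical. Encoding logarithmic terms as residues is standard \cite{Mel93}, \cite[\S3.1]{Hin23}, and Laplacians of indicial families are used by Krainer--Mendoza \cite{KM16} for elliptic complexes. The scheme of Proposition~\ref{PropStep} (cut off, then correct by an elliptic ansatz and finitely many compactly supported sections) is that of the density theorem of Corvino--Schoen \cite{CS06}. The passage to the limit is the Mittag-Leffler argument, as used for PDE by Malgrange \cite{Mal56}. For special operators there are also more explicit right inverses: see Isett--Mao--Oh--Tao \cite{IMOT25} for symbols which are surjective at all nonzero complex covectors, and N\"utzi \cite{Nut26} for the constraint equations linearized at Minkowski data.

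\medskip

The paper is organized as follows. In~\S\ref{Sb}, we fix notation and state the three standard facts about \emph{elliptic} operators which we use; they are used in \cite{Hin23} as well. The main theorem is proved in \S\S\ref{SsLog}--\ref{SsMain}, without appeal to any result of \cite{Hin23}. The limiting case and the kernel of $P$ are treated in \S\S\ref{SsEnd}--\ref{SsKer}. Theorem~\ref{ThmI} is deduced in~\S\ref{SA}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Totally characteristic operators}
\label{Sb}

Let $M$ be a compact manifold with interior $M^\circ$ and boundary $\pa M\neq\emptyset$. Fix a boundary defining function $\rho$, a collar $[0,1)_\rho\times\pa M$, and a cutoff $\chi\in\CIc([0,1)_\rho)$ equal to $1$ near $0$. Let $E,F\to M$ be Hermitian vector bundles, identified over the collar with the pullbacks of their restrictions to $\pa M$. We often omit bundles from the notation. Pairings and adjoints refer to a density $\mu=\rho^w\mu_0$, where $w\in\R$ and $\rho\mu_0$ is a smooth positive density on $M$.

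\begin{definition}[b-differential operators]
  The space $\Diffb^m(M;E,F)$ consists of the differential operators of order $m$ on $M^\circ$, with smooth coefficients, which in the collar take the form $P=\sum_{j=0}^mP_j(\rho)(\rho\pa_\rho)^j$. Here $P_j(\rho)$ is a differential operator of order $m-j$ on $\pa M$ depending smoothly on $\rho\in[0,1)$. The \emph{normal operator} and the \emph{indicial family} of $P$ are
  \[
    N(P)=\sum_{j=0}^mP_j(0)(\rho\pa_\rho)^j,\qquad I(P,z)=\sum_{j=0}^mP_j(0)z^j\quad(z\in\C).
  \]
\end{definition}

In the collar, the principal symbol is formed with $\rho\pa_\rho$ in place of $\pa_\rho$. Conditions on it are imposed at all nonzero covectors, including those over $\pa M$. We call $P$ \emph{elliptic} if the symbol is invertible, and \emph{underdetermined-elliptic} if it is surjective and $\rank E>\rank F$.

For $z\in\C$, let $\cQ_z$ be the space of finite sums $v=\rho^z\sum_{k\geq0}(\log\rho)^kc_k$, where the $c_k$ are smooth sections over $\pa M$. The \emph{length} of $v$ is
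\[
  \ell(v)=1+\max\{k\colon c_k\neq0\},\qquad \ell(0)=0.
\]
The operator $N(P)$ preserves $\cQ_z$ and acts on the top coefficient by $I(P,z)$. Therefore,
\begin{equation}
\label{EqLen}
  \ell(N(P)v)\leq\ell(v),\quad\text{with equality if $I(P,z)$ is injective.}
\end{equation}

\begin{definition}[Function spaces]
  Fix connections on the bundles, and vector fields $V_1,\ldots,V_N$ which span, over $\CI(M)$, the vector fields tangent to $\pa M$. Write $\nabla_I=\nabla_{V_{i_1}}\cdots\nabla_{V_{i_k}}$ and $|I|=k$. Let $s\in\N_0$ and $\beta\in\R$.
  \begin{enumerate}
  \item $\Hb^{s,\beta}$ is the Hilbert space with norm $\|u\|_{s,\beta}^2=\sum_{|I|\leq s}\|\min(\rho,1)^{-\beta}\nabla_Iu\|_{L^2(\mu_0)}^2$. This norm is nondecreasing in $s$ and $\beta$. We put $\Hb^{\infty,\beta}=\bigcap_s\Hb^{s,\beta}$. The \emph{Schwartz space} is $\CIdot=\bigcap_{s,\beta}\Hb^{s,\beta}$.
  \item $\cA^\beta$ is the space of smooth sections $u$ over $M^\circ$ with $\nabla_Iu\in\rho^\beta L^\infty$ for all $I$.
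  \item An \emph{index set} is a set $\cE\subset\C\times\N_0$ which is stable under $(z,k)\mapsto(z+1,k)$ and under lowering $k$, and which has finitely many elements in each region $\Re z<C$. Put $\ell_\cE(z)=\#\{k\colon(z,k)\in\cE\}$. We write $u\in\cA_\phg^\cE$ if there are $u_{(z)}\in\cQ_z$ with $\ell(u_{(z)})\leq\ell_\cE(z)$ and
  \[
    u-\chi\sum_{\Re z\leq C}u_{(z)}\in\cA^C
  \]
  for all $C$, or equivalently for a sequence $C\to\infty$. We call $u$ \emph{polyhomogeneous} if this holds for some $\cE$.
  \end{enumerate}
\end{definition}

We recall some elementary properties. The space $\CIc(M^\circ)$ is dense in $\Hb^{s,\beta}$, and elements of $\Diffb^m$ are bounded $\Hb^{s+m,\beta}\to\Hb^{s,\beta}$. We have $\Hb^{\infty,\beta}\subset\cA^\beta\subset\Hb^{\infty,\beta-\eps}$ for $\eps>0$. If $u$ is polyhomogeneous, then the terms $u_{(z)}$ are unique, and
\begin{equation}
\label{EqDecay}
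  u\in\Hb^{0,\beta}\iff u_{(z)}=0\ \text{for}\ \Re z\leq\beta\iff u\in\Hb^{\infty,\beta}.
\end{equation}
Taylor expansion of the coefficients of $P\in\Diffb^m$ shows that $Pu$ is then polyhomogeneous, with
\begin{equation}
\label{EqTerms}
  \ell\bigl((Pu)_{(z)}-N(P)u_{(z)}\bigr)\leq\max_{q=1,2,\ldots}\ell(u_{(z-q)}).
\end{equation}

\begin{prop}[Elliptic theory]
\label{PropEll}
  Let $T\in\Diffb^d(M;F,F)$ be elliptic, and let $\Sigma(T)$ be the set of $z\in\C$ for which $I(T,z)$ is not injective.
  \begin{enumerate}
  \item\label{ItEllSpec} $\Sigma(T)$ has finitely many points in each strip $|\Re z|\leq C$, and $\ker N(T)\cap\cQ_z$ is finite-dimensional for all $z$.
  \item\label{ItEllFred} If $\beta\notin\Re\Sigma(T)$, then $T\colon\Hb^{s+d,\beta}\to\Hb^{s,\beta}$ is Fredholm for all $s$.
  \item\label{ItEllReg} If $v\in\Hb^{0,\beta}$ for some $\beta$ and $Tv$ is polyhomogeneous, then $v$ is polyhomogeneous.
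  \end{enumerate}
\end{prop}

See \cite[\S\S5.2--5.3, Theorem~5.40, and Proposition~5.61]{Mel93}. In part~\eqref{ItEllReg}, we need no information about the index set of $v$.

\begin{definition}[Surjective boundary spectrum, \cite{Hin23}]
  Let $P\in\Diffb^m(M;E,F)$ have surjective principal symbol. For $z\in\C$, set
  \[
    J(z)=\max\bigl\{\ell(v)\colon v\in\cQ_{-\bar z-w},\ N(P^*)v=0\bigr\}.
  \]
  The \emph{surjective boundary spectrum} of $P$ is $S(P)=\{z\colon J(z)>0\}$.
\end{definition}

In the notation of \cite{Hin23}, $J(z)=\ord(P^*,\overline{-iz}+iw)$ and $S(P)=\text{surj-spec}_{\mathrm b}(P)$. Since $\ker N(P^*)\subset\ker N(PP^*)$ and $PP^*$ is elliptic, Proposition~\ref{PropEll}\eqref{ItEllSpec} shows that $J(z)<\infty$, and that $S(P)$ has finitely many points in each strip $|\Re z|\leq C$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Solutions with sharp asymptotics}
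\label{SAs}

Throughout this section, $P\in\Diffb^m(M;E,F)$ has surjective principal symbol. Replacing $\mu$ by $\mu_0$ turns $P^*$ into $\rho^wP^*\rho^{-w}$. The substitution $v\mapsto\rho^wv$ shows that this affects neither $J$ nor the hypothesis of Theorem~\ref{ThmAs} below.\footnote{Likewise, a change of the fiber inner products only composes $P^*$ with smooth bundle automorphisms. So nothing is lost by taking them to be positive definite, as we do.} We therefore take $w=0$ in \S\S\ref{SsLog}--\ref{SsStep} and in the proofs of this section.

\subsection{Counting logarithms}
\label{SsLog}

For $a\in\R$, define
\[
  P_a^*=\rho^{2a}P^*\rho^{-2a}\in\Diffb^m(M;F,E),\qquad T_a=PP_a^*\in\Diffb^{2m}(M;F,F).
\]
The operator $T_a$ has the same principal symbol as $PP^*$, so it is elliptic. Since $I(P^*,z)=I(P,-\bar z)^*$, we have $I(P_a^*,z)=I(P^*,z-2a)=I(P,2a-\bar z)^*$. In particular,
\begin{equation}
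\label{EqAdj}
  I(P_a^*,z)=I(P,z)^*\qquad\text{when}\ \Re z=a.
\end{equation}

\begin{lemma}[No superfluous terms on the line $\Re z=a$]
\label{LemmaLog}
  Let $\Re z=a$ and $v\in\cQ_z$. Put $u=N(P_a^*)v$ and $f=N(P)u$. Then $\ell(u)\leq\ell(f)+J(z)$.
\end{lemma}
\begin{proof}
  We may assume that $u\neq0$. The claim is the sum of the two inequalities
  \[
    \ell(v)\leq\ell(u)+J(z),\qquad 2\ell(u)\leq\ell(f)+\ell(v).
  \]

  For the first, note that $Z=\rho\pa_\rho-z$ commutes with $N(P_a^*)$ and lowers the length of each nonzero element of $\cQ_z$ by exactly $1$. Thus $N(P_a^*)Z^{\ell(u)}v=0$. This says that $\rho^{-2a}Z^{\ell(u)}v\in\cQ_{-\bar z}$ lies in $\ker N(P^*)$, so its length is at most $J(z)$.

  For the second, consider Laurent polynomials $h(\zeta)=\sum_kh_k\zeta^{-k-1}$ whose coefficients are smooth sections over $\pa M$, and put
  \[
    \cR h=\Res_{\zeta=0}\bigl(\rho^{z+\zeta}h(\zeta)\bigr)=\rho^z\sum_{k\geq0}\frac{(\log\rho)^k}{k!}h_k\in\cQ_z.
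  \]
  Then $\ell(\cR h)$ is the order of the pole of $h$ at $0$ (zero if there is no pole), and $N(A)\cR h=\cR(I(A,z+\zeta)h)$ for every b-differential operator $A$. Choose $\tilde v$ with $\cR\tilde v=v$, and set $\tilde u=I(P_a^*,z+\zeta)\tilde v$ and $\tilde f=I(P,z+\zeta)\tilde u$. The pole orders of $\tilde v,\tilde u,\tilde f$ are thus $\ell(v),\ell(u),\ell(f)$. For purely imaginary $\zeta\neq0$, the identity~\eqref{EqAdj} gives, in $L^2(\pa M)$,
  \[
    \|\tilde u(\zeta)\|^2=\la\tilde f(\zeta),\tilde v(\zeta)\ra\leq\|\tilde f(\zeta)\|\,\|\tilde v(\zeta)\|.
  \]
  Comparing the rates of growth as $\zeta\to0$ proves the second inequality.
\end{proof}

\subsection{Improving a solution in a short range of weights}
\label{SsStep}

By Proposition~\ref{PropEll}\eqref{ItEllSpec}, each $a\in\R$ lies in an open interval $U_a$ of length at most $1$ with
\[
  U_a\cap\Re\Sigma(T_a)\subset\{a\}.
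\]
We call a pair $\beta<\gamma$ \emph{admissible} if $[\beta,\gamma]\subset U_a$ for some $a\neq\beta$.

\begin{prop}[Approximation by better solutions]
\label{PropStep}
  Let $\beta<\gamma$ be admissible, and let $s\in\N_0$.
  \begin{enumerate}
  \item\label{ItStepCl} The range of $P\colon\Hb^{s+m,\beta}\to\Hb^{s,\beta}$ is closed.
  \item\label{ItStepApp} Let $u\in\Hb^{s+m,\beta}$, and suppose that $f=Pu$ is polyhomogeneous. Then for each $\eps>0$ there is a polyhomogeneous $u'$ with $Pu'=f$, $\|u'-u\|_{s+m,\beta}\leq\eps$, and
  \begin{equation}
  \label{EqStep}
    \ell(u'_{(z)})\leq\ell(f_{(z)})+J(z)\qquad\text{for}\ \beta<\Re z\leq\gamma.
  \end{equation}
  \end{enumerate}
\end{prop}
\begin{proof}
  Take $a\neq\beta$ with $[\beta,\gamma]\subset U_a$. The range $R=P(\Hb^{s+m,\beta})$ contains $R_0=T_a(\Hb^{s+2m,\beta})$, which is closed and of finite codimension in $\Hb^{s,\beta}$ by Proposition~\ref{PropEll}\eqref{ItEllFred}. Hence $R$ is closed.

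  The image of $P(\CIc(M^\circ))$ in the finite-dimensional space $R/R_0$ is dense, and thus is all of $R/R_0$. So there is a finite-dimensional space $W\subset\CIc(M^\circ;E)$ for which
  \[
    \Hb^{s+2m,\beta}\oplus W\to R,\qquad(v,\psi)\mapsto P(P_a^*v+\psi),
  \]
  is surjective. Let $\phi\in\CIc(M^\circ;E)$. By the open mapping theorem, $P(u-\phi)$ has a preimage $(v,\psi)$ of norm at most $C\|u-\phi\|_{s+m,\beta}$, with $C$ independent of $\phi$. Then
  \[
    u'=\phi+\psi+P_a^*v
  \]
  solves $Pu'=f$, and it is within $\eps$ of $u$ if we choose $\phi$ close enough to $u$.

  Since $T_av=f-P(\phi+\psi)$, Proposition~\ref{PropEll}\eqref{ItEllReg} shows that $v$, and hence $u'$, is polyhomogeneous. Let $\beta<\Re z\leq\gamma$. As $\gamma-1\leq\beta$, we have $v_{(z-q)}=0$ for $q\geq1$ by~\eqref{EqDecay}. So~\eqref{EqTerms} gives
  \[
    u'_{(z)}=N(P_a^*)v_{(z)},\qquad f_{(z)}=N(T_a)v_{(z)}=N(P)u'_{(z)}.
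  \]
  If $\Re z=a$, then~\eqref{EqStep} is Lemma~\ref{LemmaLog}. Otherwise $I(T_a,z)$ is injective, and~\eqref{EqLen} gives $\ell(u'_{(z)})\leq\ell(v_{(z)})=\ell(f_{(z)})$.
\end{proof}

\subsection{Proof of the main result}
\label{SsMain}

For an index set $\cF$ and $\alpha\in\R\cup\{+\infty\}$, the index sets introduced in \cite[Propositions~3.3 and 3.4]{Hin23} are
\begin{align*}
  \cE(P,\cF)&=\Bigl\{(z+j,k+l)\colon(z,k)\in\cF,\ j,l\in\N_0,\ l\leq\sum_{q=0}^jJ(z+q)\Bigr\},\\
  \cE(P,\alpha)&=\Bigl\{(z+j,k)\colon z\in S(P),\ \Re z\geq\alpha,\ j,k\in\N_0,\ k<\sum_{q=0}^jJ(z+q)\Bigr\}.
\end{align*}
Put $\alpha_\cF=\min\{\Re z\colon(z,0)\in\cF\}$, with $\alpha_\emptyset=+\infty$.

\begin{thm}[Solution with sharp asymptotics]
\label{ThmAs}
  Let $P\in\Diffb^m(M;E,F)$ have surjective principal symbol, and let $f\in\cA_\phg^\cF(M;F)$. Let $\alpha\leq\alpha_\cF$ be a real number such that
  \begin{equation}
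  \label{EqOrth}
    \la f,v\ra_{L^2(\mu)}=0\qquad\text{for all}\ \beta<\alpha\ \text{and}\ v\in\cA^{-\beta-w}(M;F)\ \text{with}\ P^*v=0.
  \end{equation}
  Then $Pu=f$ has a solution $u\in\cA_\phg^{\cE(P,\cF)\cup\cE(P,\alpha)}(M;E)$.
\end{thm}

Let us match this with \cite[Theorem~3.7]{Hin23}. The number $\acok$ there is the supremum of all $\alpha$ as above, and it is assumed that $\acok>-\infty$. The index set there is $\cE(P,\cF)\cup\cE(P,\alpha_0)$, where $\alpha_0$ is the least element of $\Re S(P)\cup\{+\infty\}$ with $\alpha_0\geq\acok$. Thus $\cE(P,\alpha_0)=\cE(P,\acok)$. If $\acok$ is finite, then~\eqref{EqOrth} holds for $\alpha=\acok$, and the two statements coincide. This includes all cases with $\cF\neq\emptyset$. For $\acok=+\infty$, see~\S\ref{SsEnd}.

\begin{proof}[Proof of Theorem~\ref{ThmAs}]
  Write $\cE=\cE(P,\cF)\cup\cE(P,\alpha)$.

  \emph{Step 1. Choice of weights.} Take a countable set $A\subset\R$ with $\bigcup_{a\in A}U_a=\R$. Pick $\beta_0<\alpha$, $\beta_0\notin A+\mathbb Q$, so that $(\beta_0,\alpha)$ is disjoint from $\Re S(P)$. Divide each interval $[\beta_0+k,\beta_0+k+1]$, $k\in\N_0$, into equal parts which are shorter than a Lebesgue number of its cover by these $U_a$. The division points $\beta_0<\beta_1<\cdots$ tend to infinity and avoid $A$, so each pair $\beta_j<\beta_{j+1}$ is admissible. Moreover,
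  \begin{equation}
  \label{EqRec}
    \max\bigl(\ell_\cF(z),\ell_\cE(z-1)\bigr)+J(z)\leq\ell_\cE(z)\qquad\text{for}\ \Re z>\beta_0.
  \end{equation}
  Indeed, if $(z,k)\in\cF$ or $(z-1,k)\in\cE$, then $(z,k+J(z))\in\cE$ by definition. If the maximum is zero and $J(z)>0$, then $\Re z\geq\alpha$, and so $(z,J(z)-1)\in\cE(P,\alpha)$.

  \emph{Step 2. A first solution.} We have $f\in\Hb^{0,\beta_0}$. Suppose that $v\in\Hb^{0,-\beta_0}=(\Hb^{0,\beta_0})^*$ annihilates $P(\Hb^{m,\beta_0})$. Then $P^*v=0$, and so $T_0v=0$. By Proposition~\ref{PropEll}\eqref{ItEllReg} and~\eqref{EqDecay}, we get $v\in\cA^{-\beta_0}$, and hence $\la f,v\ra=0$. Since $P(\Hb^{m,\beta_0})$ is closed by Proposition~\ref{PropStep}\eqref{ItStepCl}, it follows that $f=Pr_0$ for some $r_0\in\Hb^{m,\beta_0}$.

  \emph{Step 3. Iteration.} We construct terms $t_z\in\cQ_z$ with $\ell(t_z)\leq\ell_\cE(z)$, and remainders $r_j\in\Hb^{j+m,\beta_j}$, such that
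  \begin{equation}
  \label{EqInd}
    P(p_j+r_j)=f,\qquad p_j:=\chi\sum_{\beta_0<\Re z\leq\beta_j}t_z.
  \end{equation}
  Step~2 is the case $j=0$. Assume~\eqref{EqInd} for some $j$. Then $f_j:=Pr_j=f-Pp_j$ is polyhomogeneous. For $\Re z>\beta_j$ we have $(p_j)_{(z)}=0$, so~\eqref{EqTerms} gives
  \[
    \ell\bigl((f_j)_{(z)}\bigr)\leq\max\bigl(\ell_\cF(z),\ell_\cE(z-1)\bigr).
  \]
  Apply Proposition~\ref{PropStep}\eqref{ItStepApp} to $r_j$ and the pair $\beta_j<\beta_{j+1}$. We obtain a polyhomogeneous $r_j'=r_j+d_j$ with
  \[
    Pd_j=0,\qquad\|d_j\|_{j+m,\beta_j}\leq2^{-j}.
  \]
  For $\beta_j<\Re z\leq\beta_{j+1}$, put $t_z=(r_j')_{(z)}$. Then $\ell(t_z)\leq\ell_\cE(z)$ by~\eqref{EqStep} and~\eqref{EqRec}. The new remainder $r_{j+1}=r_j'-(p_{j+1}-p_j)$ lies in $\Hb^{\infty,\beta_{j+1}}$ by~\eqref{EqDecay}. Since $p_{j+1}+r_{j+1}=p_j+r_j+d_j$, we have~\eqref{EqInd} for $j+1$.

  \emph{Step 4. Passage to the limit.} Let $j\geq1$. Both $r_j$ and $r_j'$ lie in $\Hb^{\infty,\beta_j}$, and hence so does $d_j$. Since $\|d_i\|_{s,\beta_j}\leq2^{-i}$ for $i\geq\max(j,s)$, the series $\sum_{i\geq j}d_i$ converges in $\Hb^{s,\beta_j}$ for every $s$. The section
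  \[
    u=p_j+r_j+\sum_{i\geq j}d_i
  \]
  does not depend on $j$, and it solves $Pu=f$. Finally, $u-p_j\in\Hb^{\infty,\beta_j}\subset\cA^{\beta_j}$ for all $j\geq1$, which means that $u\in\cA_\phg^\cE$.
\end{proof}

\begin{rmk}[Dilation-invariant operators]
\label{RmkInv}
  If $P=N(P)$ near $\pa M$, then in Step~3 we have $(f_j)_{(z)}=f_{(z)}$ for $\Re z>\beta_j$. The solution then satisfies the additional bound $\ell(u_{(z)})\leq\ell(f_{(z)})+J(z)$ for all $z$.
\end{rmk}

\subsection{The limiting case}
\label{SsEnd}

The condition $\acok=+\infty$ means that $\cF=\emptyset$ and that $f$ lies in the closed subspace
\[
  Y=\bigl\{f\in\CIdot(M;F)\colon\text{\eqref{EqOrth} holds for all}\ \alpha\in\R\bigr\}
\]
of $\CIdot(M;F)$. For $f\in Y$, Theorem~\ref{ThmAs} gives a solution in $\cA_\phg^{\cE(P,\alpha)}$ for each real $\alpha$, and thus solutions with any polynomial rate of decay. Clearly $P(\CIdot)\subset Y$. The assertion of \cite[Theorem~3.7]{Hin23} in this case, and of \cite[Corollary~2.7]{Hin23}, is that $P(\CIdot)=Y$.

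\begin{example}[No Schwartz solution]
\label{ExEnd}
  Let $M$ be the radial compactification of $\R^2$, with the Lebesgue density, and write $\zeta=x^1+ix^2$. The vector fields $\la x\ra\pa_{x^1}$, $\la x\ra\pa_{x^2}$, where $\la x\ra=(1+|x|^2)^{1/2}$, form a basis over $\CI(M)$ of the vector fields tangent to $\pa M$. Let $V\neq0$ be a smooth real function supported in the unit disc. Then
  \[
    P(u_1,u_2)=\la x\ra\bigl(\pa_{\bar\zeta}u_1+Vu_2\bigr)
  \]
  defines an underdetermined-elliptic element of $\Diffb^1(M;\C^2,\C)$. If a distribution $v$ satisfies $P^*v=0$, then $\la x\ra v$ is antiholomorphic and vanishes where $V\neq0$, so $v=0$. Thus $Y$ is the whole Schwartz space.

  Let $\psi\in\CIc(\R^2)$ be radial with integral $1$, and put $f=\la x\ra\psi(\zeta-2)$. Suppose that $P(u_1,u_2)=f$ with $u_1,u_2$ Schwartz. Multiply by $\la x\ra^{-1}\zeta^k$ and integrate. Integration by parts and the mean value property give
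  \[
    \int_{\R^2}\zeta^kVu_2\,dx=\int_{\R^2}\zeta^k\psi(\zeta-2)\,dx=2^k,\qquad k\in\N_0.
  \]
  This is impossible, since the left hand side is bounded in absolute value by $\|Vu_2\|_{L^1}$.
\end{example}

The step which fails in the proof of \cite[Corollary~2.7]{Hin23} is the identity $\la P^*f_k^*,u\ra=\la f_k^*,Pu\ra$. There $u$ has a fixed finite rate of decay, while $f_k^*$ may grow at any polynomial rate, so a boundary term can appear.

\begin{prop}[Schwartz solutions]
\label{PropEnd}
  The following are equivalent.
  \begin{enumerate}
  \item\label{ItEnd1} $P(\CIdot)=Y$.
  \item\label{ItEnd2} For each $j\in\N$, there is $\gamma_j\geq j$ such that every element of $\ker P\cap\Hb^{\infty,\gamma_j}$ is a limit in $\Hb^{j,j}$ of elements of $\ker P\cap\CIdot$.
  \end{enumerate}
  Both hold if $\Re S(P)$ is bounded from above, and also if $P$ is elliptic.
\end{prop}
\begin{proof}
  Assume~\eqref{ItEnd2}; we may take $\gamma_j$ to be increasing. Given $f\in Y$, Theorem~\ref{ThmAs} provides solutions $u_j\in\Hb^{\infty,\gamma_j}$ of $Pu_j=f$. For $j=1,2,\ldots$ in turn, subtract an element of $\ker P\cap\CIdot$ from $u_{j+1}$ so that $\|u_{j+1}-u_j\|_{j,j}\leq2^{-j}$. Then $(u_j)_{j\geq k}$ converges in $\Hb^{k,k}$ for every $k$, and the limit is a Schwartz solution.

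  Assume~\eqref{ItEnd1}, and fix $j$. By the open mapping theorem for Fr\'echet spaces, there are $k\geq j$ and $C$ such that each $f\in Y$ has a preimage $\psi\in\CIdot$ with $\|\psi\|_{j,j}\leq C\|f\|_{k,k}$. Given $u\in\ker P\cap\Hb^{\infty,k}$, take $\phi_i\in\CIc(M^\circ)$ converging to $u$ in $\Hb^{k+m,k}$. Then $P\phi_i\to0$ in $\Hb^{k,k}$, so $P\phi_i=P\psi_i$ with $\psi_i\in\CIdot$ and $\|\psi_i\|_{j,j}\to0$. The sequence $\phi_i-\psi_i$ proves~\eqref{ItEnd2} with $\gamma_j=k$.

  If $\Re S(P)$ is bounded from above, then $\cE(P,\alpha)=\emptyset$ for large $\alpha$, and~\eqref{ItEnd1} is a case of Theorem~\ref{ThmAs}. If $P$ is elliptic, the spaces $\ker P\cap\Hb^{\infty,\gamma}$ are finite-dimensional by Proposition~\ref{PropEll}\eqref{ItEllFred} for $P^*P$. They decrease with $\gamma$, so they equal $\ker P\cap\CIdot$ for large $\gamma$. This gives~\eqref{ItEnd2}.
\end{proof}

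\subsection{Elements of the kernel}
\label{SsKer}

The following consequence of Theorem~\ref{ThmAs} is needed only for Theorem~\ref{ThmI}\eqref{ItIKer}. Compare \cite[\S3.3]{Hin23}, where kernel elements are likewise obtained by correcting those of $N(P)$.

\begin{cor}[Arbitrary leading order terms]
\label{CorKer}
  Let $P$ be underdetermined-elliptic, $\dim M\geq2$, and $(z,k)\in\C\times\N_0$. For all $c_k$ in an infinite-dimensional subspace of $\CI(\pa M;E)$, the equation $Pu=0$ has a solution
  \[
    u=\chi t+u',\qquad t=\rho^z\sum_{i=0}^k(\log\rho)^ic_i\in\cQ_z,
  \]
  where $u'$ is polyhomogeneous and all of its exponents have real part at least $\Re z+1$.
\end{cor}
\begin{proof}
  The operator $L=I(P,z)$ on $\pa M$ has surjective, non-injective principal symbol. Its kernel on smooth sections is therefore infinite-dimensional \cite[Theorem~1]{BEM76}. Its range contains that of the elliptic operator $LL^*$, and so has finite codimension. The equation $N(P)t=0$ consists of $Lc_k=0$ and of $k$ equations which prescribe $Lc_i$ linearly in terms of $c_{i+1},\ldots,c_k$. We can thus solve it, with $t$ linear in $c_k$, for $c_k$ in a subspace of $\ker L$ of finite codimension.

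  The exponents of $f=-P(\chi t)$ then lie in $\{z+1,z+2,\ldots\}$. Take $\alpha=\Re z+1$. Since $\ker P^*\cap\cA^{-\alpha}\subset\ker T_0$ is finite-dimensional by Proposition~\ref{PropEll}\eqref{ItEllFred}, the hypothesis~\eqref{EqOrth} imposes finitely many further linear conditions on $c_k$. When they hold, Theorem~\ref{ThmAs} provides $u'$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application}
\label{SA}

\begin{proof}[Proof of Theorem~\ref{ThmI}]
  As in \cite[\S4.1]{Hin23}, we work on the radial compactification $M=\overline{\R^n}$ and express tensors in Cartesian components. The metric density has $w=-n$. The vector fields $\rho^{-1}\pa_{x^j}$ form a basis of the vector fields tangent to $\pa M$, and the Christoffel symbols lie in $\rho^2\CI(M)$. Hence $P=\rho^{-1}\delta_g\in\Diffb^1$, and $N(P)$ is the corresponding Euclidean operator. The adjoint is $P^*=\delta_g^*\rho^{-1}$, where the symmetric gradient $\delta_g^*$ has injective principal symbol. So $P$ is underdetermined-elliptic, and part~\eqref{ItIKer} follows from Corollary~\ref{CorKer}.

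  The equation $N(P^*)v=0$ says that $|x|v$ is a Euclidean Killing 1-form on $\R^n\setminus\{0\}$, that is, $|x|v=b+Bx$ with $b$ constant and $B$ antisymmetric. Therefore $J(n-1)=J(n)=1$, and $J=0$ elsewhere. Thus
  \[
    \cE(P,n-1)=\{(n-1,0)\}\cup\{(n+j,k)\colon j\in\N_0,\ k=0,1\}.
  \]

  We claim that~\eqref{EqOrth} is vacuous for $\alpha=n-1$. Let $P^*v=0$ with $v\in\cA^{n-\beta}$, $\beta<n-1$. By Proposition~\ref{PropEll}\eqref{ItEllReg} for $PP^*$, the section $v$ is polyhomogeneous, and its exponents have real part greater than $1$. A nonzero term with minimal real part would lie in $\ker N(P^*)$ by~\eqref{EqTerms}, but only the exponents $0$ and $1$ occur there. So the Killing 1-form $X=\rho^{-1}v$ is Schwartz. Now $\nabla^2X$ is a contraction of $X$ with the curvature tensor, which is $O(r^{-3})$, $r=|x|$. Hence $\Phi=(X,r\nabla X)$ satisfies $|\pa_r\Phi|\leq C|\Phi|/r$ for $r\geq1$. Along each ray this gives $|\Phi(r)|\geq r^{-C}|\Phi(1)|$, which forces $\Phi(1)=0$. A Killing 1-form is determined by its 1-jet at a point, so $v=0$.

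  Theorem~\ref{ThmAs}, applied to $f=\rho^{-1}\omega$ with $\cF=\emptyset$ and $\alpha=n-1$, now gives the first statement of part~\eqref{ItISolv}. The second follows from Remark~\ref{RmkInv}. The third follows from Proposition~\ref{PropEnd}, since $S(P)$ is finite.
\end{proof}

\end{document}
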